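\documentclass{llncs}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\Net}{\mathcal{N}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1\ }}

\begin{document}
\title{Tight Bounds on Counting and Termination in Half-Duplex Dynamic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how long it takes to count the $n$ nodes of an adversarial
dynamic network, and to detect that a broadcast has finished. In every
round the topology is an arbitrary connected graph, and each node either
sends an $O(\log n)$-bit message or listens. There are no collisions.

If flooding takes $D$ rounds, the nodes can be counted one at a time in
$O(nD)$ rounds. We show that no deterministic algorithm does better, even
if it knows $D$ and a constant-factor estimate of $n$. In the worst case,
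counting thus takes $\Theta(n^2)$ rounds, however the messages are
encoded. Randomized algorithms need $\Omega(nD/\log n)$ rounds against a
strongly adaptive adversary.

For unknown $D$, Yu, Zhao, and Jahja proved in this model that confirmed
flooding, consensus, and leader election need $\Omega((n/\log n)^{1/4})$
times as long as one flood. We close the polynomial gap to the upper
bounds. Confirmed flooding takes $\Theta(nD)$ rounds if $n$ is known up to
a polynomial. If $n$ is known up to a factor $2+\eps$, all three problems
need $\Omega(n/\log n)$ rounds even on a static star. If the whole node
set is known, confirmed flooding takes $\tilde\Theta(\sqrt{nD})$ rounds.
\end{abstract}

\section{Introduction}

In a network of mobile wireless devices, links appear and vanish while a
computation is running. The model of Kuhn, Lynch, and Oshman \cite{KLO}
captures this by letting an adversary pick a new connected graph in each
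round. We consider the half-duplex version of the model, as studied by Yu,
Zhao, and Jahja \cite{YZJ}, in which a node cannot send and receive in the
same round. The natural unit of time is the \emph{dynamic diameter} $D$,
the number of rounds needed to flood one message. Connectivity guarantees
that $D<n$.

A central problem in such networks is to count the nodes. There is an easy
solution. The nodes that have not been counted flood their identifiers,
and a leader picks one identifier that reaches it and floods it back.
After $n$ repetitions, and hence $O(nD)\subseteq O(n^2)$ rounds, everybody
has been counted. This method learns $n$ identifiers in order to produce
$\log n$ bits, so one may hope for a much faster one.

Existing techniques do not rule this out. The nearly quadratic lower
bounds that we know of for collision-free dynamic networks either forbid
algorithms to combine pieces of information \cite{KLO,DPRSV,HKu}, or rely
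on the output being long \cite{BDV}. For half-duplex networks, the known
lower bounds for arbitrary algorithms and short outputs are small powers
of $n$, apart from the trivial $\Omega(D)$ \cite{YZJ,JYZ}. We prove the
following results, which are collected in Table~\ref{tab}. They place no
restriction on the content of messages or on local computation.

\paragraph{Counting:} Every deterministic algorithm needs $\Omega(nD)$
rounds, so the easy solution is optimal. This holds even if there is a
leader, $D$ is known, the size is known up to a factor $3$, and an error
of ten percent is allowed. Randomized exact counting needs
$\Omega(nD/\log n)$ rounds.

\paragraph{Unknown Diameter:} In confirmed flooding, a source has to
broadcast a token and then announce that everybody has it. This takes $D$
rounds if $D$ is known. Yu et al.\ \cite{YZJ} showed that not knowing $D$
costs a factor of $\Omega((n/\log n)^{1/4})$. We show that the factor is
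$\Theta(n)$, for every $4\le D\le n$, if the size is known only up to a
polynomial.

\paragraph{Good Size Estimates:} If the size is known up to a constant
factor, confirmed flooding, consensus, and leader election can be solved
in $\tilde O(n)$ rounds by assuming the worst possible diameter. We show
that $\Omega(n/\log n)$ rounds are necessary even when the network turns
out to be a static star. An uncertainty of a factor $1+\eps$ in the size
suffices for confirmed flooding, and a factor $2+\eps$ for the other two
problems.

\paragraph{Known Node Set:} If only the diameter is unknown, the
randomized complexity of confirmed flooding is $\sqrt{nD}$, up to
logarithmic factors.

\medskip
Two limitations should be noted. Our proofs use the half-duplex assumption
in an essential way, and they do not settle the complexity of counting
when nodes can send and receive simultaneously. Also, as in \cite{YZJ},
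the bounds for randomized algorithms assume an adversary that sees who
sends in the current round. For deterministic algorithms this is no
assumption at all.

\section{Related Work}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l||c|c|}\hline
Problem & Nodes know & Lower bound & Upper bound\\\hline\hline
deterministic counting & $D$, size in $[n,3n]$ & $\Omega(nD)$ & $O(nD)$\\\hline
counting & $D$, size in $[n,3n]$ & $\Omega(nD/\log n)$ & $O(nD)$\\\hline
counting with a leader & size in $[n,2n^3]$ & $\Omega(nD)$ & $O(nD)$\\\hline
confirmed flooding & size in $[n,2n^3]$ & $\Omega(nD)$ & $O(nD)$\\\hline
confirmed flooding & size in $[n,(1+\eps)n]$ & $\Omega(n/\log n)$ & $O(n)$\\\hline
consensus & size in $[n,(2+\eps)n]$ & $\Omega(n/\log n)$ & $O(n)$\\\hline
leader election & size in $[n,(2+\eps)n]$ & $\Omega(n/\log n)$ & $O(n\log n)$\\\hline
confirmed flooding & the node set & $\Omega(\sqrt{nD}/\log n)$ & $O(\sqrt{nD}\log\log n)$\\\hline
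\end{tabular}\\[2mm]
\caption{Round complexity in half-duplex dynamic networks. All lower
bounds are proven in this paper, and all but the first apply to randomized
algorithms. Only the last upper bound uses randomness.}
\label{tab}
\end{table}

For nodes that send and receive simultaneously, \cite{KLO} counts in
$O(n^2)$ rounds with short messages, and \cite{HKa} saves a logarithmic
factor by network coding. With unbounded messages, $O(D)$ rounds suffice
even if $D$ is unknown \cite{KMO}. Sublinear algorithms with short
messages exist when the diameter is small and the topology has some
stability over time \cite{JY,HJSWY}. At the other extreme, if messages can
collide, a single broadcast can already be very slow or impossible
\cite{CMPS,AGKM}.

The work closest to ours is that of Yu, Zhao, and Jahja \cite{YZJ}. Their
lower bounds come from a variant of set disjointness with a so-called
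cycle promise. They also show that a sufficiently accurate size estimate
makes consensus and leader election insensitive to the unknown diameter.
Some uncertainty about the size is therefore necessary in our bounds for
these two problems. Smaller polynomial bounds against oblivious
adversaries appear in \cite{JYZ}, and we do not improve those.

Our proofs use several known ideas. An adversary that connects the network
mainly through \emph{free} edges, over which nothing is learned, appears
in the token-forwarding bounds of Dutta et al.\ \cite{DPRSV} and of
Haeupler and Kuhn \cite{HKu}. So does the use of a random set together
with a union bound over everything the algorithm might send. Kuhn and
Oshman \cite{KO} obtain an $\Omega(n/\log n)$ bound for counting in static
directed networks by letting two players hear overlapping sets of nodes.
We use the same encoding. Our Theorem~\ref{thm:known} also follows the
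outline of their $\Omega(\sqrt{n/\log n})$ bound for directed networks of
unknown diameter. Abshoff et al.\ \cite{ABMM} relate counting to two-party
communication through a dynamic network. Blanc, Di Luna, and Viglietta
\cite{BDV} show that, with one-bit messages, some node makes too few
informative observations to output the set of all inputs. To handle short
outputs, we arrange that rarely used links \emph{separate} the network,
and then argue with crossing sequences, as is done for one-tape Turing
machines \cite{Hennie} and linear arrays of processors \cite{Tiwari}.

\section{Model and Problem Definition}

\paragraph{Dynamic Networks:}
A fixed set $V$ of nodes runs in synchronous rounds $1,2,\dots$. In round
$t$, each node chooses an \emph{action}: it sends a $B$-bit message or it
listens. The adversary then chooses a connected undirected graph $G(t)$ on
$V$. A listener receives the messages of all its sending neighbors. A
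sender receives nothing, and nothing else about $G(t)$ is revealed. A node
that has halted counts as a listener.

Throughout, $n$ is a sufficiently large size parameter. Nodes have
distinct identifiers from $\{1,\dots,2n^3\}$, and we identify a node with
its identifier. We assume $B=\Theta(\log n)$, large enough for a constant
number of identifiers. Logarithms are to base $2$.

In a \emph{flood}, one or more sources send a message in every round. Any
other node listens until it receives a message, and from then on repeats
one that it received. By connectivity, an unfinished flood reaches a new
node in each round. The \emph{dynamic diameter} of a graph sequence is the
least $D$ such that, on this sequence, a flood started by any node in any
round finishes within $D$ rounds.

\paragraph{Algorithms:}
The adversary is \emph{strongly adaptive}: it knows the actions and coin
flips up to and including the current round. In the lower bounds we let
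all nodes share one random string $\omega$, and our adversaries only look
at who sends. For fixed $\omega$, the \emph{behavior} of a node, meaning
its actions and its output, is a function of its identifier, its input,
and what it has received. Outputs are irrevocable.

\paragraph{Problems:}
In \emph{counting}, every node outputs $|V|$. In \emph{confirmed
flooding}, a source holds an $O(\log n)$-bit token and has to give a
signal, but only after all nodes have received the token. In
\emph{consensus}, all nodes output the same bit, which must be the input
of some node. In \emph{leader election}, all nodes output the same element
of $V$.

Each theorem says what the nodes know. On every network consistent with
this knowledge, an algorithm may produce a wrong output with probability
at most $1/10$. It \emph{takes $T$ rounds} on a class of networks if, on
each of them, with probability at least $9/10$ all required outputs are
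correct and given by round $T$. Deterministic algorithms never err.

\paragraph{Set Disjointness:}
We use one external result \cite{KS,Razborov}. Alice and Bob hold sets
$x,y\subseteq\{1,\dots,g\}$ with $|x\cap y|\le1$. Let $\alpha>\beta$ be
constants. A public-coin protocol that accepts with probability at least
$\alpha$ if the sets are disjoint, and at most $\beta$ otherwise,
communicates $\Omega(g)$ bits.

\section{Lower Bounds}

\subsection{General Technique and Deterministic Counting}

Call an edge \emph{free} in a round if it joins two senders or two
listeners. Such an edge has no effect on any node. An edge between a
sender and a listener is a \emph{delivery}. If all free edges are present,
the senders form one clique and the listeners another. The graph is then
connected as soon as there is one delivery or one of the cliques is empty.
We can therefore describe an adversary by its deliveries alone.

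Let $4\le D\le n$ and $\ell=\lfloor D/4\rfloor$. We fix $2\ell+1$
\emph{relays}, which we think of as lying on a line:
\[
p_\ell,\ \dots,\ p_1,\ \ p_0=c=q_0,\ \ q_1,\ \dots,\ q_\ell .
\]
The relay $c$ is the \emph{center}. It may be a known leader, and it is
the source in confirmed flooding. Let $X$ and $Y$ be two sets of further
identifiers, called \emph{leaves}. The sets may overlap. The network
$\Net(X,Y)$ consists of the relays and the leaves in $X\cup Y$. In each
round it contains all free edges and the following deliveries.
\begin{enumerate}
\item If $c$ sends, every listening leaf receives its message.
\item If $p_\ell$ listens, it receives the messages of all senders in $X$.
If $q_\ell$ listens, it receives those of all senders in $Y$.
\item If there is an $i$ such that exactly one of $p_{i-1},p_i$ sends,
then for the smallest such $i$ the listener among the two receives the
other's message. The same rule applies separately to $q_0,\dots,q_\ell$.
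\end{enumerate}

\begin{lemma}\label{lem:diam}
For every algorithm, $\Net(X,Y)$ is connected in every round and has
dynamic diameter at most $D$.
\end{lemma}
\begin{proof}
If all relays send, or all listen, they form a clique. Otherwise two
consecutive relays differ, and Rule~3 joins the clique of sending relays
to the clique of listening relays. So the relays always induce a connected
graph.

Every leaf is adjacent to a relay. A sending leaf has a free edge to a
relay unless all relays listen, and then Rule~2 applies. A listening leaf
has a free edge to a relay unless all relays send, and then Rule~1
applies. Hence the graph is connected. A flood reaches some relay in one
round, all relays in $2\ell$ more rounds, and all leaves in one further
round. Finally, $2\ell+2\le D$.
\qed\end{proof}

Consider the first $T$ rounds, where $1\le T\le n^2$. A \emph{crossing} at
$p_i$ is a delivery from $p_i$ to $p_{i-1}$, and likewise at $q_j$. By
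Rule~3 each side has at most $T$ crossings in total, so an average
position sees at most $T/\ell$ of them. The next lemma shows that the
crossings at any one position on each side determine what the center
learns. Let $\lambda=B+\lceil\log(T+1)\rceil=O(\log n)$.

\begin{lemma}\label{lem:cut}
Fix an algorithm, a string $\omega$, and $i,j\in\{1,\dots,\ell\}$. There
is a deterministic protocol, in which Alice holds $X$ and Bob holds $Y$,
whose transcript determines the behavior of $c$ in the first $T$ rounds of
$\Net(X,Y)$. It uses at most $2\lambda(m+1)$ bits, where $m$ is the total
number of crossings at $p_i$ and $q_j$ in these rounds.
\end{lemma}
\begin{proof}
Alice simulates $p_i,\dots,p_\ell$ and Bob simulates $q_j,\dots,q_\ell$.
Both simulate the \emph{inner} relays
$p_{i-1},\dots,c,\dots,q_{j-1}$. Both also simulate every possible leaf.
They can do so without knowing whether the leaf is present, because a leaf
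receives messages only from $c$.

Suppose the simulation is correct before some round. Alice knows $X$ and
the actions of $p_0,\dots,p_\ell$ and of all possible leaves. She
therefore knows what her own relays receive, and whether there is a
crossing at $p_i$. For $a<i$, whether Rule~3 selects the pair
$p_{a-1},p_a$ depends only on the actions of $p_0,\dots,p_a$, which both
players know. The other side is symmetric. Thus the only information that
a player lacks is the other player's crossings, and the state of the inner
relays is determined by the crossings at $p_i$ and $q_j$.

It remains to avoid paying for rounds without a crossing. Suppose round
$t$ has been simulated. Each player privately continues the simulation on
the assumption that the other has no crossing. The player then announces
the round and the message of his or her first crossing, or announces that
there is none up to round $T$. This exchange takes $2\lambda$ bits.

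Let $t^*>t$ be the first round with a true crossing at $p_i$ or $q_j$.
Both private simulations are correct up to and including the actions of
round $t^*$. So nobody announces an earlier round, and a player announces
$t^*$ exactly if he or she has a crossing in that round. Both players can
now advance to the end of round $t^*$. If there is no such $t^*\le T$,
both announce this and finish. There are at most $m+1$ exchanges.
\qed\end{proof}

\begin{corollary}\label{cor:sim}
Fix an algorithm and $1\le T\le n^2$.
\begin{itemize}
\item[(a)] For fixed $\omega$, each pair $(X,Y)$ can be given one of
$2^{O((T/D+1)\log n)}$ labels so that the label determines the behavior of
$c$ in the first $T$ rounds. If $(X,Y)$ and $(X',Y')$ have the same label,
then $c$ also has this behavior in $\Net(X,Y')$.
\item[(b)] There is a public-coin protocol with $O((T/D+1)\log n)$ bits
that, for every $X$, $Y$, and $\omega$, aborts with probability at most
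$1/10$ and otherwise outputs this behavior.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), choose positions $i$ and $j$ with at most $T/\ell$ crossings
each. The label consists of $i$, $j$, and the transcript of
Lemma~\ref{lem:cut}. There are at most
$\ell^2\,2^{2\lambda(2T/\ell+1)}$ labels. A deterministic protocol with
the same transcript on $(X,Y)$ and $(X',Y')$ also has this transcript on
$(X,Y')$.

For (b), choose $i$ and $j$ uniformly at random. The execution of
$\Net(X,Y)$ does not depend on them, so $\mathbb{E}[m]\le 2T/\ell$. Abort
if more than $20T/\ell+1$ exchanges are needed, and apply Markov's
inequality.
\qed\end{proof}

We can now prove the basic lower bound.

\begin{theorem}\label{thm:det}
Let $4\le D\le n$. Suppose the nodes know that $n\le|V|\le3n$ and that the
dynamic diameter is at most $D$. Every deterministic counting algorithm
takes $\Omega(nD)$ rounds. This holds even if only a known leader has to
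give an output, and the output may be off by $|V|/10$.
\end{theorem}
\begin{proof}
Let the algorithm take $T$ rounds. We may assume $T\le n^2$. Fix a pool
$W$ of $n^3$ leaf identifiers. Give each $n$-element set $X\subseteq W$
the label of the pair $(X,X)$. By Lemma~\ref{lem:diam}, and since
$2\ell+1\le n/2+1$, the algorithm must be correct on $\Net(X,X')$ for any
two such sets.

Suppose $X$ and $X'$ have the same label and $|X\cap X'|<n/2$. By
Corollary~\ref{cor:sim}(a), the center gives the same output in
$\Net(X,X)$ and $\Net(X,X')$. The ratio of the sizes of these networks
exceeds
\[
\frac{3n/2+2\ell+1}{n+2\ell+1}\ \ge\ 1.3\ >\ \frac{1.1}{0.9},
\]
so the output is wrong in one of them. Hence any two sets with the same
label share at least $n/2$ elements.

For fixed $X$, the fraction of $n$-element sets $X'$ with
$|X\cap X'|\ge n/2$ is at most $2^n(n/|W|)^{n/2}=(2/n)^n$, by a union
bound over the subsets of $X$ of size $\lceil n/2\rceil$. There are
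therefore at least $(n/2)^n$ labels. This gives
$(T/D+1)\log n=\Omega(n\log n)$, and so $T=\Omega(nD)$.
\qed\end{proof}

\subsection{Randomized Counting}

A randomized algorithm can compare $X$ and $Y$ by hashing, so the previous
argument does not carry over. Using set disjointness instead costs a
logarithmic factor.

\begin{theorem}\label{thm:rand}
Let $4\le D\le n$. Suppose the nodes know that $n\le|V|\le3n$ and that the
dynamic diameter is at most $D$. Every randomized counting algorithm takes
$\Omega(nD/\log n)$ rounds.
\end{theorem}
\begin{proof}
Let the algorithm take $T\le n^2$ rounds. Take a disjointness instance
$(x,y)$ on a universe of $n$ leaf identifiers, and let $P$ be a fixed set
of $n$ other leaf identifiers. The network $\Net(x\cup P,y)$ has
$2\ell+1+n+|x\cup y|$ nodes, which lies between $n$ and $3n$.

The players draw $\omega$ with public coins and apply
Corollary~\ref{cor:sim}(b). With probability at least $4/5$, the output of
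$c$ tells them $|x\cup y|$. After exchanging $|x|$ and $|y|$, they accept
if $|x\cup y|=|x|+|y|$. Hence $(T/D+1)\log n=\Omega(n)$.
\qed\end{proof}

\subsection{Unknown Diameter}

From now on, the nodes are given no bound on the diameter beyond the one
implied by the size. Before it stops, an algorithm must then rule out
nodes that it has never heard of. To force such a node into the open, it
needs a round in which all known nodes listen and nearly all unknown nodes
send. We first make this precise, and then show that such a round is hard
to arrange.

A \emph{system} consists of a dynamic network with its adversary, a node
$c$ of this network, and a set of further nodes called \emph{ghosts}. We
call $c$ the center and the nodes of the network \emph{visible}. A ghost
runs the algorithm as a bystander. It receives the message of $c$ whenever
it listens and $c$ sends. It receives nothing else, and nobody hears it.
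Given $T$, a round is \emph{revealing} if all visible nodes listen and
fewer than $T$ ghosts listen.

\begin{lemma}\label{lem:hide}
Take one or more disjoint systems and a set $Z$ of additional nodes. For
the network consisting of all visible nodes, all ghosts, and $Z$, there is
an adversary with the following property. For every $\omega$ for which no
system has a revealing round among its first $T$ rounds, all visible nodes
behave as in their own systems during these rounds, and at most $T$ nodes
of $Z$ receive anything during these rounds.
\end{lemma}
\begin{proof}
In each round the adversary uses all free edges, the deliveries of each
system among its visible nodes, and the deliveries from each center to its
listening ghosts. If there are senders and listeners but no delivery yet,
it adds one extra delivery, to a listener that is not visible if there is
one. The graph is then connected.

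Call a node \emph{spent} once it has received an extra delivery. We show
by induction over the rounds $t\le T$ that no visible node is spent. As
long as this holds, the visible nodes and the unspent ghosts behave as in
their systems.

Suppose an extra delivery is needed in round $t$. If no visible node
listens, the recipient is not visible. Otherwise consider a system with a
visible listener. Its own graph is connected and contains no delivery, so
all its visible nodes listen. Since the round is not revealing, at least
$T$ ghosts listen in the execution of that system. At most $t-1<T$ of them
are spent, so one of them also listens in the combined network. Again the
recipient is not visible. Finally, nodes of $Z$ receive only extra
deliveries, and there is at most one per round.
\qed\end{proof}

\begin{theorem}\label{thm:poly}
Let $4\le D\le n$, and suppose the nodes know only that
$n\le|V|\le2n^3$. Every randomized algorithm for confirmed flooding, or
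for counting with a leader, takes $\Omega(nD)$ rounds on $n$-node networks
of dynamic diameter at most $D$.
\end{theorem}
\begin{proof}
Suppose it takes $T=\lfloor\gamma nD\rfloor$ rounds for a small constant
$\gamma>0$. Fix a pool $W$ of $n^3$ leaf identifiers, and let $X$ be a
uniformly random subset of size $k=n-2\ell-1\ge n/3$. Consider the system
with network $\Net(X,X)$ and ghosts $W\setminus X$.

Fix $\omega$. Every member of $W$ hears only the center, whether it is a
leaf or a ghost. So a label from Corollary~\ref{cor:sim}(a) and a round
$t\le T$ determine the set $L\subseteq W$ of nodes that listen in round
$t$. If the round is revealing, then $X\subseteq L$ and
$|L|<k+T\le2n^2$. A fixed set of this size contains $X$ with probability
at most $(2/n)^k$. By a union bound over labels and rounds, a revealing
round occurs with probability at most
\[
T\cdot2^{O((\gamma n+1)\log n)}\cdot(2/n)^{n/3},
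\]
which is $o(1)$ if $\gamma$ is small enough.

Now apply Lemma~\ref{lem:hide} with $|Z|=T+1$. The combined network has
between $n^3$ and $2n^3$ nodes. With probability at least $9/10-o(1)$ over
$X$ and $\omega$, the center signals, or outputs $n$, by round $T$, while
some node of $Z$ has received nothing. Either output is wrong. So for some
fixed $X$ the error probability exceeds $1/10$, a contradiction.
\qed\end{proof}

\subsection{Good Size Estimates}

The previous proof used many more ghosts than visible nodes. If the size
is known more accurately, we can afford only a few. The next lemma shows
that $O(T\log n)$ random ghosts are enough.

\begin{lemma}\label{lem:random}
Let $W$ be a set of nodes with fixed inputs, let
$4(B+2)T\le h\le|W|/2$, and let $H$ be a uniformly random $h$-element
subset of $W$, independent of $\omega$. Consider a system, which may
depend on $H$, whose center is a fixed node outside $W$ and whose ghosts
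are $H$. Suppose that the nodes of $W\setminus H$ are visible and, like
ghosts, receive exactly the messages that the center sends while they
listen. Then the probability that one of the first $T$ rounds is revealing
is at most $2^{-h/4}$.
\end{lemma}
\begin{proof}
Fix $\omega$. A sequence of $T$ actions of the center and a round $t\le T$
determine the set $S\subseteq W$ of nodes that send in round $t$. The
number of such choices is at most
$T\,2^{(B+1)T}\le2^{(B+2)T}\le2^{h/4}$.

If round $t$ is revealing, then $S\subseteq H$ and $|S|>h-T\ge h/2$. A
fixed set of this size lies in $H$ with probability at most
$(h/|W|)^{|S|}\le2^{-h/2}$. A union bound completes the proof.
\qed\end{proof}

\begin{theorem}\label{thm:star}
Fix $0<\eps\le1$. In each of the following cases, every randomized
algorithm takes $\Omega(\eps n/\log n)$ rounds on static $n$-node stars.
\begin{itemize}
\item[(a)] Confirmed flooding, if the nodes know only that
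$n\le|V|\le(1+\eps)n$.
\item[(b)] Consensus and leader election, if the nodes know only that
$n\le|V|\le(2+\eps)n$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $h=\lfloor\eps n/2\rfloor$, and suppose the algorithm takes
$T=\lfloor h/(4(B+2))\rfloor$ rounds on stars. Fix a center $c$ and a pool
$W$ of $n-1+h$ other nodes. Choose a random $h$-element set
$H\subseteq W$ of ghosts, and let the network be the static star with
center $c$ and leaves $W\setminus H$. By Lemma~\ref{lem:random}, this
system has a revealing round among its first $T$ with probability $o(1)$.

For (a), let $c$ be the source and apply Lemma~\ref{lem:hide} with
$|Z|=h>T$. The combined network has $n+2h\le(1+\eps)n$ nodes. With
probability at least $9/10-o(1)$, the source signals while some node has
received nothing.

For (b), take two such systems on disjoint identifiers. For consensus,
give input $0$ to all nodes of the first and input $1$ to all nodes of the
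second. Apply Lemma~\ref{lem:hide} with $Z=\emptyset$. The combined
network has $2n+2h\le(2+\eps)n$ nodes. With probability at least
$4/5-o(1)$, each center outputs its own input, or a leader from its own
star, and so the two centers disagree.

In both cases, some fixed choice of the ghosts gives an error probability
above $1/10$.
\qed\end{proof}

\subsection{Known Node Set}

If the node set is known, we cannot add any nodes. The ghosts now have to
be nodes that the algorithm expects to be present, and it must be hard to
notice that they are never heard. We achieve this by hiding them at the
intersection of a disjointness instance.

\begin{theorem}\label{thm:known}
Let $4\le D\le n/\log^2n$. In each of the following cases, every
randomized algorithm takes $\Omega(\sqrt{nD}/\log n)$ rounds on $n$-node
networks of dynamic diameter at most $D$.
\begin{itemize}
\item[(a)] Confirmed flooding, if the nodes know that $V=\{1,\dots,n\}$.
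\item[(b)] Consensus and leader election, if the nodes know that
$n\le|V|\le2n$.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose the algorithm takes $T=\lfloor\gamma\sqrt{nD}/\log n\rfloor$
rounds for a small constant $\gamma>0$. Put
\[
h=4(B+2)T,\qquad
g=\Big\lfloor\frac{n-2\ell-1}{2h}\Big\rfloor
 =\Omega\Big(\frac1\gamma\sqrt{n/D}\Big).
\]
Since $\sqrt{n/D}\ge\log n$, we have $g\ge2$, and the protocol of
Corollary~\ref{cor:sim}(b) uses $O(\sqrt{n/D})$ bits. The constants hidden
here and in the bound on $g$ do not depend on $\gamma\le1$. We solve
disjointness on $g$ elements with at most two runs of this protocol, which
is a contradiction for small $\gamma$.

For (a), split $\{1,\dots,n\}$ into the relays and a set $P$ of leaves.
With public coins, the players draw $\omega$ and, independently, uniformly
random disjoint sets $H_1,Z_1,\dots,H_g,Z_g\subseteq P$ of size $h$ each.
On input $(x,y)$ they simulate $\Net(X,Y)$ for
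\[
X=P\setminus\bigcup_{s\in x}(H_s\cup Z_s),\qquad
Y=P\setminus\bigcup_{s\in y}(H_s\cup Z_s).
\]
They accept if the simulation does not abort and $c$ signals by round $T$.

If $x\cap y=\emptyset$, then $X\cup Y=P$. The simulated network has all
$n$ nodes and diameter at most $D$, so the players accept with probability
at least $4/5$.

If $x\cap y=\{s\}$, the simulated network lacks exactly $H_s\cup Z_s$.
Regard it as a system with ghosts $H_s$. Conditioned on $Z_s$, the set
$H_s$ is uniform in $W=P\setminus Z_s$, and $|W|\ge2h$. By
Lemma~\ref{lem:random}, a revealing round has probability $o(1)$. Apply
Lemma~\ref{lem:hide} with $Z=Z_s$. The combined network has node set
$\{1,\dots,n\}$, so the algorithm errs on it with probability at most
$1/10$. If no round is revealing, $c$ behaves there as in the simulation,
and a signal by round $T$ is wrong because $|Z_s|>T$. So the players
accept with probability at most $1/10+o(1)$.

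For (b), run this simulation on two copies with the same $x$, $y$, and
$\omega$. The first copy uses identifiers $1,\dots,n$ and inputs $0$. The
second uses identifiers $n+1,\dots,2n$ and inputs $1$. The players accept
if neither run aborts and, by round $T$, each center outputs its own
input, or a leader from its own copy. For disjoint sets this has
probability at least $3/5$. For intersecting sets,
Lemma~\ref{lem:hide} combines both systems and both copies of $Z_s$ into
one network with $2n$ nodes. Unless a round is revealing, acceptance means
that two nodes of this network disagree. So the players accept with
probability at most $1/10+o(1)$.
\qed\end{proof}

For $D>n/\log^2n$, the bound in (a) is implied by the trivial bound
$\Omega(D)$.

\section{Matching Algorithms}

Suppose first that an upper bound $d$ on the diameter is known. A flood of
$d$ rounds solves confirmed flooding. It also computes the OR of one bit
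per node, and thus solves consensus. With $O(\log n)$ such floods, the
nodes find the largest identifier bit by bit, which elects a leader. Since
any bound on the size is also a bound on the diameter,
Theorem~\ref{thm:star} is tight up to a factor $O(\log^2n)$.

The next algorithm matches Theorems~\ref{thm:det} and \ref{thm:poly}. It
combines one-at-a-time counting with the usual doubling and a verification
by alarms, as in \cite{KLO,CDM}.

\begin{proposition}
Given a leader, counting and confirmed flooding from the leader can be
solved deterministically in $O(|V|D)$ rounds without knowing $|V|$ or the
dynamic diameter $D$.
\end{proposition}
\begin{proof}
Stage $s=1,2,\dots$ consists of $2^s$ listing rounds followed by $2^s$
alarm rounds. During the listing rounds, the leader runs epochs with
$d=1,2,4,\dots$. An epoch consists of steps of $2d$ rounds, and a step is
started only if it fits into the remaining listing rounds.

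In the first half of a step, the leader floods a query. It contains the
token (if there is one), $d$, the starting time of the step, and the
identifier obtained in the previous step of the epoch. In the second half,
the leader listens while the nodes that received the query run a flood of
identifiers. Its sources are those among them that have not seen their own
identifier in a query of this epoch. All other nodes listen. If the leader
receives an identifier that is new in this epoch, it records one such
identifier and starts another step. Otherwise it starts the next epoch. An
epoch thus has at most $|V|$ steps.

Call a node \emph{listed} if it is the leader or has ever seen its own
identifier in a query. Fewer than $2^s$ steps have been run by the end of
stage $s$, so at most $2^s$ nodes are listed. In the alarm rounds, the
unlisted nodes are the sources of a flood. If there is such a node, the
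flood reaches everybody within $2^s$ rounds. So silence tells every node
that all nodes are listed. In that case all nodes have the token and the
leader has recorded all other identifiers. It signals, or floods the count
for $2^s\ge|V|$ rounds.

A complete epoch with $d\ge D$ lists every node. The epochs up to the
first such $d$ take at most $8|V|D$ rounds in total. The algorithm
therefore stops at the latest in the first stage with $2^s\ge8|V|D$.
\qed\end{proof}

Finally, random sampling nearly matches Theorem~\ref{thm:known}(a).

\begin{proposition}
If the node set $V=\{1,\dots,n\}$ is known, confirmed flooding can be
solved in $O(\sqrt{nD}\log\log n)$ rounds without knowing $D$.
\end{proposition}
\begin{proof}
We run phases with $d=1,2,4,\dots$. Let $r=\lceil\sqrt{nd}\,\rceil$ and
$k=\lceil(n/r)\ln(20+10\log n)\rceil$. A phase starts by flooding the
token for $d$ rounds. The nodes that hold it at this point are
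\emph{marked}. The source then draws $k$ independent random identifiers.
It floods each of them for $d$ rounds, and in the following $d$ rounds the
named node, if it is marked and has heard its name, floods an
acknowledgment. The source's own identifier counts as acknowledged.
Finally, all holders of the token flood it for $r$ more rounds. The source
signals if all $k$ samples were acknowledged.

If at most $r$ nodes are unmarked, the final flood reaches them all and a
signal is correct. Otherwise, as the marks are fixed before the samples
are drawn, the source signals with probability at most
$e^{-rk/n}\le1/(20+10\log n)$. It certainly signals once $d\ge D$, so
there are at most $2+\log n$ phases and the error probability is at most
$1/10$. A phase takes $d+2dk+r=O(\sqrt{nd}\log\log n)$ rounds, and the
last phase has $d<2D$.
\qed\end{proof}

\end{document}
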